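\documentclass[doublecol]{epl2}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Exact Relation between Transport Coefficients in Bath-Induced and
Dynamical Scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact Relation between Transport Coefficients}
\institute{}

\abstract{
We compare closed and bath-driven transport for an interacting chain of
multi-level subunits, at a finite density of excitations and in the limit
of infinite length. The excitations keep their level while hopping, and no
noise acts in the bulk. The closed chain is diffusive with a coefficient
$D$. For the chain between two Lindblad baths we prove Fourier's law and
the heat equation, both with a coefficient $\kappa$. The ratio $\kappa/D$
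is obtained exactly, for any bath coupling and any driving strength. It
equals the mean transmission of the contacts. For a uniform chain with
hopping $\lambda$ and bath rate $\gamma$ it is
$\pi\lambda\gamma/(4\lambda^2+\gamma^2)\le\pi/4$. No contact of finite
length gives $\kappa=D$, but matched contacts of length $\ell$ restore the
equivalence up to an error of order $\ell^{-2}$.
}

\begin{document}

\maketitle

A transport coefficient can be assigned to a quantum chain in two direct
ways: ({\bf i.})~The chain is kept closed, and a diffusion coefficient $D$
is read off from the spreading of a non-uniform profile;
({\bf ii.})~Baths are attached to its ends, and a conductivity $\kappa$ is
read off from current and gradient in the steady state. Both methods are
widely used, and $\kappa=D$ is expected whenever transport is normal
\cite{bertini}.

Steinigeweg, Ogiewa, and Gemmer tested this expectation numerically for
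one excitation in a chain of five randomly coupled subunits \cite{sog}.
They found $\kappa/D\approx0.98$ over a wide range of bath rates, and they
cautioned that the agreement depends on how the contacts are built.
\v{Z}nidari\v{c} later derived $\kappa=D$ for many-body chains, assuming
that Fick's law with the closed coefficient holds locally inside the open
system \cite{znidaric}. Differences seen in the XXZ chain have been
attributed to finite size \cite{heitmann}. More recent simulations,
however, show a bath-dependent $\kappa$ with no trend towards $D$
\cite{kempa}, and in a quasiperiodic chain even the numerically observed
types of transport differ \cite{purkayastha}. We know of no interacting
quantum chain without bulk noise for which finite values of both
coefficients have been derived and compared at infinite length.

In this Letter we give such a derivation, for a chain of subunits as in
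Ref.~\cite{sog} but with a level-conserving coupling and a finite density
of excitations. We prove the following: ({\bf i.})~The closed chain is
diffusive; ({\bf ii.})~The open chain obeys Fourier's law with a linear
profile, and it relaxes according to the heat equation with the same
coefficient $\kappa$; ({\bf iii.})~The ratio $\kappa/D$ is the mean
transmission of the two contacts in series, and it is smaller than one for
every contact of finite length; ({\bf iv.})~Matched contacts of even
length $\ell$ reach $\kappa/D\ge1-\pi^2/(24\ell^2)$. Hence the two
scenarios are equivalent exactly in the limit of reflectionless contacts.

Point ({\bf i.}) is known from work on single-file systems
\cite{klobas,feldmeier,gamayun,fujimoto}, and we include a short proof to
fix $D$. The closest precursor of ({\bf ii.}) is the exact steady state of
a classical cellular automaton, whose reservoirs absorb every incoming
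particle \cite{popkov}. For the quantum chain below, baths that act on the
internal state alone were found to sustain no current \cite{rekas}. Our
baths exchange excitations.

The chain has $N$ subunits, each with a ground state $|0\rangle$ and
$n\ge2$ excited levels $|i\rangle$ of arbitrary energies $\epsilon_i$.
With $\hat h_\mu=\sum_i\epsilon_i|i\rangle\langle i|_\mu$ and
$\hat n_\mu=\sum_i|i\rangle\langle i|_\mu$, the Hamiltonian is
\begin{align}
\hat H={}&\sum_\mu(\hat h_\mu+V_\mu\hat n_\mu)\nonumber\\
&+\sum_{\mu,i}\lambda_\mu\big(|i\rangle\langle0|_\mu\,
|0\rangle\langle i|_{\mu+1}+\text{H.c.}\big)\,. \label{ham}
\end{align}
In the bulk, $V_\mu=0$ and $\lambda_\mu=\lambda>0$. On the outermost
$\ell$ subunits and bonds at each end we allow any real $V_\mu$ and any
$\lambda_\mu>0$, and we count these as part of the contact. The model is
interacting because a subunit holds at most one excitation. For $n=2$ it
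is the infinite-$U$ Hubbard chain.

Excitations cannot pass each other. The sector with $M$ of them is
therefore the tensor product of a space for their positions and a space
$(\mathbb C^n)^{\otimes M}$ for their ordered levels \cite{ogata}. The
term $\sum_\mu\hat h_\mu$ acts diagonally on the levels. The rest of
$\hat H$ acts on the positions. After a Jordan-Wigner transformation it
describes spinless fermions $c_\mu$ with a tridiagonal one-particle
Hamiltonian $\ms H$, where $\ms H_{\mu\mu}=V_\mu$ and
$\ms H_{\mu,\mu+1}=\lambda_\mu$.

We fix a filling $0<f<1$. For a level distribution $p$, let
\begin{equation}
\omega(p)=(1-f)\,|0\rangle\langle0|+f\sum_ip_i\,|i\rangle\langle i|\,.
\end{equation}
Initial states are products $\bigotimes_\mu\omega(p^\mu)$, and the
transported quantity is the local energy
$u_\mu(t)=\langle\hat h_\mu\rangle$. Any other function of the level,
such as a spin, behaves in the same way. The positions are always in the
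stationary product state $\Omega$ with filling $f$.

We begin with the closed uniform chain, call its central site $0$, and
send $N\to\infty$ at fixed $t$. Imagine that all occupations are measured
at the times $0$ and $t$. The first measurement does not disturb the
initial state. Let $X$ be the final position of an excitation that starts
at $0$, and let $C(\mu,t)$ be the probability of $X=\mu$. Since levels are
carried along,
$u_\mu(t)=\sum_{\mu'}C(\mu-\mu',t)\,u_{\mu'}(0)$. For $t\to\infty$ we
claim that $X/\sqrt t$ becomes a centered Gaussian of variance $2D$, and
that $\langle X^2\rangle/t\to2D$, with
\begin{equation}
D=\frac{1-f}{f}\,\frac{2\lambda}{\pi}\,. \label{D}
\end{equation}
The function $C$ is also the normalized equilibrium correlation function
of $\hat h_\mu-\hat n_\mu\sum_ip_i\epsilon_i$. Thus (\ref{D}) is the
Einstein and time-averaged Green-Kubo value as well.

To see this, let $\Delta$ be the net number of excitations that have left
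the region $\mu\le0$. Let $\Pi$ be the one-particle projector on this
region, $\Pi_t=e^{i\ms Ht}\Pi e^{-i\ms Ht}$, and
$\ms W=e^{-i\theta\Pi_t}e^{i\theta\Pi}$. For initial occupation
probabilities given by a diagonal matrix $\ms n$, the Levitov-Lesovik
formula \cite{klich} reads
$\langle e^{i\theta\Delta}\rangle=\det(1-\ms n+\ms n\ms W)$. For
$\ms n=f$, we decompose the two projectors into $2\times2$ blocks with
principal angles $\vartheta_j$ and obtain
\begin{equation}
\langle e^{i\theta\Delta}\rangle=
\prod_j\big[1-2f(1-f)\sin^2\!\vartheta_j\,(1-\cos\theta)\big]\,.
\end{equation}
So $\Delta$ is a sum of independent symmetric variables with values
$0,\pm1$. Its variance is $2f(1-f)\Tr\Pi(1-\Pi_t)$, and this trace tends
to $\sum_{d\ge1}d\,J_d(2\lambda t)^2\sim2\lambda t/\pi$. The last step
uses that a free particle has the asymptotic velocity
$2\lambda\sin\varphi$ with uniform $\varphi$. Hence $\Delta/\sqrt t$
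becomes Gaussian, and $\langle\Delta^4\rangle=O(t^2)$.

Conditioning on an excitation at $0$ changes $\ms n$ by rank one. Since
$\|\ms W-1\|\le2|\theta|$, the determinant changes by a factor
$1+O(\theta)$, and the Gaussian limit persists. Conditioning also raises
any probability by at most the factor $1/f$. At time $t$ there are
$|\Delta|$ excitations between $0$ and $X$, up to one, and the
unconditioned occupations are independent. The law of large numbers gives
$X=\Delta/f+o(\sqrt t)$ in probability. Moreover, $|X|>d$ requires either
$|\Delta|\ge fd/2-1$ or fewer than $fd/2$ excitations on the $d$ sites to
one side of the origin. This has probability
$O(t^2d^{-4}+e^{-cd})$ with some $c>0$. Thus $X^2/t$ is uniformly
integrable, and (\ref{D}) follows.

The open chain evolves under the Lindblad equation
\begin{equation}
\dot\rho=i[\rho,\hat H]+\sum_Ar_A\Big(\hat A\rho\hat A^\dagger
-\tfrac12\{\hat A^\dagger\hat A,\rho\}\Big)\,.
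\end{equation}
The baths $\alpha=L,R$ act on the subunits $1$ and $N$. Their operators
are $|i\rangle\langle0|$ with rates $\gamma_\alpha fp_i^\alpha$ and
$|0\rangle\langle i|$ with rates $\gamma_\alpha(1-f)$, where all
$\gamma_\alpha,p_i^\alpha>0$. On its own, bath $\alpha$ would drive its
subunit to $\omega(p^\alpha)$, with energy
$u_\alpha=f\sum_ip_i^\alpha\epsilon_i$. For Boltzmann weights $p^\alpha$
at two temperatures, this is heat conduction at zero mean excitation
current.

The steady state is unique. Indeed, an operator that commutes with
$\hat H$ and all $\hat A$ acts trivially on subunit $1$, then by the
hopping term on subunit $2$, and so on. For a set of $\hat A$ closed under
adjoints, this implies irreducibility and hence uniqueness \cite{evans}.

To state the result, let $\ms e_\mu$ be the one-particle basis vectors,
$\Gamma_L=\gamma_L\ms e_1\ms e_1^\dagger$,
$\Gamma_R=\gamma_R\ms e_N\ms e_N^\dagger$, $\Gamma=\Gamma_L+\Gamma_R$, and
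$\ms K=\ms H-i\Gamma/2$. The Landauer conductance of the spinless fermions
is
\begin{equation}
G_N=\int\frac{dE}{2\pi}\,T_N\,,\quad
T_N=\gamma_L\gamma_R\,\big|(E-\ms K)^{-1}_{1N}\big|^2\,. \label{GN}
\end{equation}
For fixed contacts it has a limit $G>0$, which is computed independently
in (\ref{ratio}) below. The stationary energy current is
\begin{equation}
J=\frac{1-f}{f}\,G_N\,\frac{u_L-u_R}{N}
\Big[1+O\Big(\sqrt{\tfrac{\ln N}{N}}\Big)\Big]\,, \label{fourier}
\end{equation}
so that
\begin{equation}
\kappa=\frac{1-f}{f}\,G\,. \label{kappa}
\end{equation}
Furthermore, if $u_\mu(0)=u^{\rm in}(\mu/N)$ with a Lipschitz function
$u^{\rm in}$, then for all $\tau>0$ and $0\le y\le1$
\begin{equation}
\lim_{N\to\infty}\frac1N\sum_{\mu\le yN}u_\mu(\tau N^2)
=\int_0^y\!dy'\,u(y',\tau)\,. \label{hydro}
\end{equation}
Here $u$ solves $\partial_\tau u=\kappa\,\partial_y^2u$ with initial value
$u^{\rm in}$ and boundary values $u_L$, $u_R$. In the steady state the same
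limit holds with $u(y)=u_L+(u_R-u_L)\,y$.

The proof starts by removing the levels from the problem. We label each
excitation by its origin $o$, which is its initial site, or $0$ or $N+1$
if it came from the left or right bath. Read from left to right, the
labels form a non-decreasing string. With $p^0=p^L$, $p^{N+1}=p^R$, and
all distributions read as diagonal matrices, the dynamics preserves the
form
\begin{equation}
\rho=\sum_M\sum_{o_1\le\dots\le o_M}\rho_{o_1\dots o_M}\otimes
p^{o_1}\otimes\dots\otimes p^{o_M}\,.
\end{equation}
For $\hat H$ changes only the fermion states $\rho_{o_1\dots o_M}\ge0$, an
injection adds a label at one end, and a removal deletes one. After
summing over $i$, no rate depends on the distributions. The profile is
therefore linear in the data $u_L,u_1(0),\dots,u_N(0),u_R$.

Such data are superpositions of steps. It suffices to take $p^o=p^L$ for
$o\le\mu_0$ and $p^o=p^R$ for $o>\mu_0$, with $0\le\mu_0\le N$. Only the
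number $k$ of labels $o\le\mu_0$ then matters, and we call it the wall.
The corresponding fermion states $\rho_k\ge0$ satisfy
$\sum_k\rho_k=\Omega$. Time averaging shows that the steady state has this
form, too.

An injection on the left raises $k$ by one, a removal on the left lowers
it by one, and the right bath leaves it unchanged. There are two
exceptions: a left removal at $k=0$ leaves $k=0$, and a right removal at
$k=M$ lowers $k$. In these events an excitation of one type exits through
the opposite end. They produce the unnormalized states
\begin{align}
\sigma_L&=\gamma_L(1-f)\,c_1\rho_0c_1^\dagger\,,\nonumber\\
\sigma_R&=\gamma_R(1-f)\sum_Mc_N\rho_M^{(M)}c_N^\dagger\,,
\end{align}
where $\rho_M^{(M)}$ is the $M$-particle block of $\rho_{k=M}$. Their rates
are $\nu_\alpha=\Tr\sigma_\alpha$. From $\sum_k\rho_k=\Omega$ we get
$0\le\sigma_\alpha\le\gamma_\alpha\Omega$. The left bath injects and
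removes excitations at the same mean rate, and $\nu_L$ is the rate at
which it removes those of the right type. Hence
\begin{equation}
J=\nu_L\,(u_L-u_R)/f\,. \label{Jnu}
\end{equation}

Let $\cL$ be the Heisenberg generator without the two exceptions. It
acts on number-conserving operators $\hat O=(\hat O_k)_{k\in\mathbb Z}$.
Its jump operators are $\hat sc_1^\dagger$, $\hat s^\dagger c_1$,
$c_N^\dagger$, $c_N$, where $\hat s$ raises $k$, with rates
$\gamma_\alpha f$ for injection and $\gamma_\alpha(1-f)$ for removal. (The
Jordan-Wigner sign of $c_N$ cancels on such operators.) For
$\langle\hat O\rangle=\sum_k\Tr\rho_k\hat O_k$ we have exactly
\begin{align}
\partial_t\langle\hat O\rangle={}&\langle\cL\hat O\rangle
+\Tr\sigma_L(\hat O_0-\hat O_{-1})\nonumber\\
&+\Tr\sigma_R(\hat O_M-\hat O_{M+1})\,, \label{evol}
\end{align}
where $M$ is the particle number after the jump. We also use the product
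rule
\begin{equation}
\cL(\hat O\hat O')=(\cL\hat O)\hat O'+\hat O\cL\hat O'
+\sum_Ar_A[\hat A^\dagger,\hat O][\hat O',\hat A]\,. \label{product}
\end{equation}

Next we correct $k$ by an operator that cancels its drift, as in the
martingale method for tagged particles \cite{kipnis}. For a one-particle
matrix $\ms A$, put
$\cQ(\ms A)=\sum\ms A_{\mu\mu'}c_\mu^\dagger c_{\mu'}-f\Tr\ms A$. The
anticommutation relations give $\cL\cQ(\ms A)=\cQ(\cL_1\ms A)$ with
$\cL_1\ms A=i[\ms H,\ms A]-\frac12\{\Gamma,\ms A\}$. No eigenvector of
$\ms H$ vanishes at site $1$, so $e^{-i\ms Kt}$ decays and we can define
\begin{equation}
\ms F=\int_0^\infty\!dt\,e^{i\ms K^\dagger t}\,\Gamma_L\,e^{-i\ms Kt}\,,
\quad\cL_1\ms F=-\Gamma_L\,.
\end{equation}
The same integral with $\Gamma_R$ equals $1-\ms F$, so $0\le\ms F\le1$.
Plancherel's theorem and the trace of $\cL_1\ms F=-\Gamma_L$ yield
$\Tr\Gamma_R\ms F=\Tr\Gamma_L(1-\ms F)=G_N$. Since
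$\cL_1\ms F^2=\{\ms F,\cL_1\ms F\}+\ms F\Gamma\ms F$, we also have
$\cL_1(\ms F-\ms F^2)=-\ms S$ with
\begin{equation}
\ms S=(1-\ms F)\,\Gamma_L\,(1-\ms F)+\ms F\,\Gamma_R\,\ms F\,.
\end{equation}
The trace of this relation gives $\Tr\ms S=\Tr\Gamma(\ms F-\ms F^2)$,
whereas the definition gives $\Tr\ms S=2G_N-\Tr\Gamma(\ms F-\ms F^2)$.
Therefore $\Tr\ms S=G_N$.

Now set $\hat F=\cQ(\ms F)$, $\hat F'=\cQ(1-\ms F)$,
$\hat F_2=\cQ(\ms F-\ms F^2)$, and $\hat Y=k-\hat F$. Both $\cL k$ and
$\cL\hat F$ equal $\gamma_L(f-\hat n_1)$, so $\cL\hat Y=0$. Writing
$c^\dagger(v)=\sum_\mu v_\mu c_\mu^\dagger$, one finds
\begin{align}
[\hat Y,\hat sc_1^\dagger]&=\hat s\,c^\dagger\big((1-\ms F)\ms e_1\big)\,,
\nonumber\\
[\hat Y,c_N^\dagger]&=-c^\dagger(\ms F\ms e_N)\,. \label{comm}
\end{align}
Inserting these and their adjoints into (\ref{product}) gives
\begin{align}
\cL\hat Y^2&=2f(1-f)\,G_N+(1-2f)\,\cQ(\ms S)\,,\nonumber\\
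\cL\hat F_2&=-\cQ(\ms S)\,. \label{square}
\end{align}
At $k=0$ we have $\hat Y=-\hat F$, and at $k=M$ we have
$\hat Y=fN+\hat F'$. Applied to $\hat Y$ and to
$\hat Z=\hat Y^2+(1-2f)\hat F_2$, Eq.~(\ref{evol}) thus becomes
\begin{align}
\partial_t\langle\hat Y\rangle={}&\nu_L-\nu_R\,, \label{first}\\
\partial_t\langle\hat Z\rangle={}&2f(1-f)\,G_N-\nu_L-(2fN+1)\,\nu_R
\nonumber\\
&-2\Tr\sigma_L\hat F-2\Tr\sigma_R\hat F'\,. \label{second}
\end{align}

The last two traces are small. In the state $\Omega$, the operator
$\hat F$ is a sum of $N$ independent centered variables, each confined to
an interval of length at most one. By Hoeffding's inequality
\cite{hoeffding}, $|\hat F|$ exceeds $\delta_N=\sqrt{2N\ln N}$ with
probability at most $2N^{-4}$. The same holds for $\hat F'$. With
$\sigma_\alpha\le\gamma_\alpha\Omega$ and $\|\hat F\|,\|\hat F'\|\le N$ we
obtain
\begin{align}
\Tr\sigma_L|\hat F|&\le\nu_L\delta_N+2\gamma_LN^{-3}\,,\nonumber\\
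\Tr\sigma_R|\hat F'|&\le\nu_R\delta_N+2\gamma_RN^{-3}\,. \label{tail}
\end{align}
In the steady state, (\ref{first})--(\ref{tail}) give
$\nu_L=\nu_R=(1-f)G_NN^{-1}[1+O(\delta_N/N)]$. Together with (\ref{Jnu}),
this proves (\ref{fourier}). Outside the steady state we integrate
(\ref{first}) and (\ref{second}) and use $\langle\hat Y\rangle=O(N)$ and
$\langle\hat Z\rangle=O(N^2)$. For fixed $\tau$ this gives
\begin{equation}
\int_0^{\tau N^2}\!dt\,(\nu_L+\nu_R)=O(N)\,. \label{count}
\end{equation}

To find the profile we follow the Fourier modes of the wall. Consider
$\hat R(\theta)=e^{-i\theta\hat Y}\cL e^{i\theta\hat Y}$. It satisfies
$\hat R(0)=\hat R'(0)=0$ and $\hat R''(0)=-\cL\hat Y^2$. Its third
derivative consists of up to threefold commutators of $\hat Y$ with the
jump operators and the Hamiltonian, conjugated by unitaries. These are
bounded uniformly in $N$. For the jump operators this follows by iterating
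(\ref{comm}). For the Hamiltonian, note that
$i[\ms H,\ms F]=\frac12\{\Gamma,\ms F\}-\Gamma_L$ has bounded trace norm,
that each further commutator with $\ms F$ at most doubles this norm, and
that $\|\cQ(\ms A)\|\le2\|\ms A\|_1$. Hence, in operator norm,
\begin{equation}
\cL e^{i\theta\hat Y}=-\tfrac12\theta^2e^{i\theta\hat Y}\cL\hat Y^2
+O(|\theta|^3)\,. \label{expansion}
\end{equation}
We also have $\|\hat F_2\|\le N$, $\|[\hat F_2,\hat A]\|\le1$, and
$\|[\hat A^\dagger,e^{i\theta\hat Y}]\|\le|\theta|$. So (\ref{product})
gives
\begin{equation}
\cL\big(e^{i\theta\hat Y}\hat F_2\big)=-e^{i\theta\hat Y}\cQ(\ms S)
+O(|\theta|+\theta^2N)\,. \label{expansion2}
\end{equation}

Fix an integer $j\ge1$ and choose $\theta=\pi j/(fN)$ and
\begin{equation}
\hat O=\cos(\theta\hat Y)\,\big[1-\tfrac12(1-2f)\,\theta^2\hat F_2\big]\,.
\end{equation}
By (\ref{square}), (\ref{expansion}), and (\ref{expansion2}), the terms
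with $\cQ(\ms S)$ cancel, and
$\cL\hat O=-\kappa_N(\pi j/N)^2\hat O+O(N^{-3})$ with
$\kappa_N=(1-f)G_N/f$. For the boundary terms in (\ref{evol}) we use
$\theta fN=\pi j$, the bound
$|\cos\theta a-\cos\theta(a+1)|\le\theta^2(|a|+1)$, and (\ref{tail}). The
part containing $\hat F_2$ is only $O(\nu_\alpha N^{-2})$. Altogether,
\begin{align}
\partial_t\langle\hat O\rangle={}&-\kappa_N(\pi j/N)^2\langle\hat O\rangle
\nonumber\\
&+O\big(N^{-3}+(\nu_L+\nu_R)\,\delta_NN^{-2}\big)\,. \label{mode}
\end{align}
Let $\xi=k/(fN)$. Since $\langle|\hat F|\rangle\le\sqrt N$, we have
$\langle\hat O\rangle=\langle\cos\pi j\xi\rangle+O(N^{-1/2})$. Initially
$\xi=y_0+O(N^{-1/2})$ in mean square, where $y_0=\mu_0/N$. Integrating
(\ref{mode}) with (\ref{count}), we find at time $\tau N^2$
\begin{equation}
\langle\cos\pi j\xi\rangle=e^{-\kappa_N\pi^2j^2\tau}\cos\pi jy_0
+O(\delta_N/N)\,, \label{cos}
\end{equation}
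uniformly in $\mu_0$. In the steady state, (\ref{mode}) gives
$\langle\cos\pi j\xi\rangle=O(\delta_N/N)$.

The number of left-type excitations on the sites $\mu\le yN$ is the
smaller of $k$ and the total number on these sites. Its mean is therefore
$fN\langle\min(\xi,y)\rangle+O(\sqrt N)$. Because $k\le M$, the variable
$\xi$ exceeds $1$ by only $O(N^{-1/2})$ on average. We can thus insert
(\ref{cos}) term by term into the absolutely convergent cosine series of
$\min(\xi,y)$ on $0\le\xi\le1$. The limit is the integral from $0$ to $y$
of
\begin{equation}
1-y-\sum_{j\ge1}\frac{2\cos\pi jy_0}{\pi j}\,
e^{-\kappa\pi^2j^2\tau}\sin\pi jy\,.
\end{equation}
This solves the heat equation for a unit step at $y_0$ and boundary values
$1$ and $0$. In the steady state only $1-y$ remains. For a Lipschitz
profile the steps have bounded total weight, so superposition proves
(\ref{hydro}).

It remains to evaluate $G$. Let $\psi$ solve $(E-\ms K)\psi=0$ at all
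sites but the last, with $\psi_1=1$. The flux
$2\lambda_\mu\im(\bar\psi_\mu\psi_{\mu+1})$ equals $\gamma_L$ on every
bond. With $x=E/(2\lambda)$ and $w=\psi_{\mu+1}/\psi_\mu$ on a bulk bond,
define
\begin{equation}
P_L(x)=\frac{1+|w|^2-2x\re w}{2\im w}\,. \label{P}
\end{equation}
Multiplying numerator and denominator by $|\psi_\mu|^2$ shows that $P_L$
is a real polynomial. In the bulk, $\psi_\mu=a_Lz^\mu+b_Lz^{-\mu}$ with
$x=(z+1/z)/2$. Inside the band, $z=e^{i\varphi}$ with $0<\varphi<\pi$, and
insertion gives
\begin{align}
\gamma_L&=2\lambda\sin\varphi\,(|a_L|^2-|b_L|^2)\,,\nonumber\\
P_L&=\sin\varphi\;\frac{|a_L|^2+|b_L|^2}{|a_L|^2-|b_L|^2}\,. \label{ab}
\end{align}
So $P_L$ is independent of the bond. It obeys $P_L\ge\sin\varphi$, with
equality exactly when the reflection amplitude $b_L$ vanishes.

The mirrored construction defines $a_R$, $b_R$, and $P_R$. The resolvent
element in (\ref{GN}) is, up to a sign, the inverse Wronskian of the two
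solutions. Thus
\begin{equation}
T_N=\frac{\gamma_L\gamma_R\,|\lambda(z-1/z)|^{-2}}
{|a_La_Rz^{N+1}-b_Lb_Rz^{-N-1}|^2}\,.
\end{equation}
Outside the band we take $z$ real with $|z|>1$. The non-zero flux forces
$a_La_R\ne0$, and $T_N\to0$. Inside the band we expand $T_N$ in powers of
$z^{2N+2}$. By the Riemann-Lebesgue lemma only the constant term survives
the integration, and by (\ref{ab}) it is
\begin{equation}
\frac{(|a_L|^2-|b_L|^2)(|a_R|^2-|b_R|^2)}{|a_La_R|^2-|b_Lb_R|^2}
=\frac{2\sin\varphi}{P_L+P_R}\,.
\end{equation}
Band edges and large $|E|$ cause no difficulty, since the transmission
probability obeys $T_N\le1$ and $T_N=O(E^{-2})$ uniformly in $N$. With
(\ref{D}) and (\ref{kappa}) we arrive at the central result,
\begin{equation}
\frac\kappa D=\frac{\pi G}{2\lambda}=\int_0^\pi\!d\varphi\,
\frac{\sin^2\varphi}{P_L(\cos\varphi)+P_R(\cos\varphi)}\,. \label{ratio}
\end{equation}

The ratio is at most one. Equality would require
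$P_L=P_R=\sqrt{1-x^2}$, which is impossible for polynomials. Hence
$\kappa<D$ for all contacts of finite length. Along a sequence of
contacts, $\kappa\to D$ if and only if both reflection probabilities
$|b_\alpha/a_\alpha|^2$ tend to zero in measure on the band. For the
uniform chain, $P_\alpha=\gamma_\alpha/(4\lambda)+\lambda/\gamma_\alpha$,
and $G$ is the known conductance of the XX chain \cite{karevski}. With
equal rates $\gamma$,
\begin{equation}
\frac\kappa D=\frac{\pi\lambda\gamma}{4\lambda^2+\gamma^2}\le\frac\pi4\,.
\label{plain}
\end{equation}

We now show how the equivalence can be restored. Every real polynomial $P$
of degree below $2\ell$ with $P(x)\ge\sqrt{1-x^2}$ on $[-1,1]$ and
$P(\pm1)>0$ belongs to a contact of length at most $\ell$. The
construction adapts Darlington's synthesis of ladder filters
\cite{darlington}.

By the Fej\'er-Riesz theorem \cite{szego},
$P(\cos\varphi)-\sin\varphi=|g(e^{i\varphi})|^2$ for a polynomial $g$ of
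degree below $2\ell$ without zeros in $|z|<1$. It has no zeros on the
closed lower half circle either, where the left side is positive. Put
$\Psi(z)=z^{-\ell}g(z)$ and write $\Psi=A(x)-zB(x)$ with the polynomials
\begin{equation}
B=\frac{\Psi(1/z)-\Psi(z)}{z-1/z}\,,\quad A=\Psi+zB\,.
\end{equation}
Letting $z\to0$ shows that $B$ has degree $\ell-1$ and that $w=A/B$
behaves as $2x$ at infinity. Comparing the parts of
$|\Psi(e^{i\varphi})|^2$ that are odd and even in $\varphi$, we find that
$\im w=1/(2|B|^2)$ for real $x$ and that (\ref{P}) returns $P$.

The half plane $\im x\ge0$ corresponds to $|z|\le1$, $\im z\le0$. There
$w-z=\Psi/B$ has no zeros. It has a positive imaginary part on the real
axis and behaves as $2x$ on a large semicircle, so its winding number
along this contour is zero. Consequently $B$ has no zeros in the upper
half plane.

If $B$ is not constant, division gives $w=\alpha x+\beta-B_1/B$ with
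$\alpha>0$, real $\beta$, and $\deg B_1<\deg B$. By the minimum principle,
$-B_1/B$ has a positive imaginary part in the closed upper half plane. It
therefore has no zeros there and decays as $-c/x$ with $c>0$. So $B/B_1$
is analytic there, grows linearly with positive slope, and has the
imaginary part $1/(2|B_1|^2)$ on the real axis. The division can thus be
repeated. We obtain $w=v_\ell$ with
\begin{equation}
v_\mu=\alpha_\mu x+\beta_\mu-\frac1{v_{\mu-1}}\,,\quad
v_1=\alpha_1x+\beta_1+i\eta\,,
\end{equation}
where all $\beta_\mu$ are real, $\alpha_\mu,\eta>0$, and $\alpha_\ell=2$.
Now choose
\begin{equation}
V_\mu=-\frac{2\lambda\beta_\mu}{\alpha_\mu}\,,\quad
\lambda_{\mu-1}=\frac{2\lambda}{\sqrt{\alpha_\mu\alpha_{\mu-1}}}\,,\quad
\gamma=\frac{4\lambda\eta}{\alpha_1}\,,
\end{equation}
and $\lambda_\ell=\lambda$. Then $2\lambda v_\mu/\alpha_\mu$ obeys the
same recursion as $\lambda_\mu\psi_{\mu+1}/\psi_\mu$, so this contact has
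the polynomial $P$.

For even $\ell$, let $\varphi_j=(2j-1)\pi/(2\ell)$. Let $q(t)$ be the
polynomial of degree below $\ell$ that matches $\sqrt{1-t}$ and its
derivative at $t=\cos^2\varphi_j$ for $j=1,\dots,\ell/2$. The $\ell$th
derivative of $\sqrt{1-t}$ is negative. Hermite's remainder formula thus
gives $q(t)\ge\sqrt{1-t}$ on $[0,1]$ and $q(1)>0$, so $P(x)=q(x^2)$ is
admissible. Gauss-Chebyshev quadrature with $\ell$ nodes is exact below
degree $2\ell$ \cite{szego}, and therefore
\begin{equation}
\int_0^\pi\!d\varphi\,P=\frac\pi\ell\sum_{j=1}^\ell\sin\varphi_j
=\frac{\pi/\ell}{\sin(\pi/2\ell)}\,.
\end{equation}
We use this contact at both ends. The Cauchy-Schwarz inequality
$4\le\int P\int\sin^2\varphi/P$ and (\ref{ratio}) give
\begin{equation}
\frac\kappa D\ge\frac{\sin(\pi/2\ell)}{\pi/2\ell}
\ge1-\frac{\pi^2}{24\,\ell^2}\,.
\end{equation}
Multiplying $P$ by a constant larger than one divides $\kappa$ by it. The
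values of $\kappa/D$ attained by finite contacts hence fill exactly the
interval $(0,1)$. If $\ell$ grows sufficiently slowly with $N$, the limit
is $\kappa=D$. Already one modified bond at each end helps:
$\lambda_1=\sqrt2\,\lambda$ and $\gamma=2\sqrt2\,\lambda$ give
$P=(3/2-x^2)/\sqrt2$ and
$\kappa/D=\pi(1-1/\sqrt3)/\sqrt2\approx0.94$.

These results have a simple reading. The sequence of levels is frozen, and
it is shifted back and forth by fluctuations of the ballistic excitation
current. This is diffusion from convection \cite{yoshimura}. In the
infinite chain the fluctuations are set by the ideal conductance
$2\lambda/\pi$. In the open chain, fermions reflected at a contact return
and undo part of the shift, so that $G$ takes the place of the ideal
value. The contact therefore enters as a factor in the bulk coefficient,
and its effect survives the limit $N\to\infty$.

The usual checks do not reveal this effect. The current scales as $1/N$,
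the profile is linear without macroscopic jumps at the ends, and it
relaxes with the same $\kappa$. Yet the steady state is not in local
equilibrium. It is a mixture of states with one sharp wall at a uniformly
distributed position, much as on the coexistence line of the asymmetric
exclusion process \cite{kolomeisky}. The local Fick law assumed in
Ref.~\cite{znidaric} thus does not follow from diffusion in the infinite
closed chain. On the other hand, by the Lieb-Robinson bound
\cite{poulin}, the center of the open chain follows the closed dynamics up
to times proportional to $N$. The same chain hence shows $D$ at early
times and $\kappa$ at times of order $N^2$. This is the behavior reported
for the XXZ chain \cite{kempa}, although our proof does not extend to that
model. Nor does it cover the random coupling of Ref.~\cite{sog}, so the
agreement found there is not contradicted.

In summary, we have derived both transport coefficients of an interacting
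quantum chain, and their ratio is given by (\ref{ratio}). Normal transport
in both scenarios does not imply that the coefficients agree. For this
chain, the care that Ref.~\cite{sog} asks for in building the contacts
takes a precise form: they must be reflectionless, and such contacts can
be constructed to any accuracy.

\begin{thebibliography}{99}

\bibitem{bertini} B. Bertini, F. Heidrich-Meisner, C. Karrasch, T. Prosen,
R. Steinigeweg and M. \v{Z}nidari\v{c}, Rev. Mod. Phys. {\bf 93} (2021)
025003.

\bibitem{sog} R. Steinigeweg, M. Ogiewa and J. Gemmer, EPL {\bf 87} (2009)
10002.

\bibitem{znidaric} M. \v{Z}nidari\v{c}, Phys. Rev. B {\bf 99} (2019)
035143.

\bibitem{heitmann} T. Heitmann {\it et al.}, Phys. Rev. B {\bf 108} (2023)
L201119.

\bibitem{kempa} M. Kempa, M. Kraft, S. Nandy, J. Herbrych, J. Wang,
J. Gemmer and R. Steinigeweg, arXiv:2507.16528.

\bibitem{purkayastha} A. Purkayastha, S. Sanyal, A. Dhar and M. Kulkarni,
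Phys. Rev. B {\bf 97} (2018) 174206.

\bibitem{klobas} M. Medenjak, K. Klobas and T. Prosen, Phys. Rev. Lett.
{\bf 119} (2017) 110603.

\bibitem{feldmeier} J. Feldmeier, W. Witczak-Krempa and M. Knap,
Phys. Rev. B {\bf 106} (2022) 094303.

\bibitem{gamayun} O. Gamayun, E. Quinn, K. Bidzhiev and M. B. Zvonarev,
Phys. Rev. A {\bf 109} (2024) 012209.

\bibitem{fujimoto} K. Fujimoto, T. Ishiyama, T. Kurose, T. Yoshimura and
T. Sasamoto, arXiv:2602.24008.

\bibitem{popkov} M. Medenjak, V. Popkov, T. Prosen, E. Ragoucy and
M. Vanicat, SciPost Phys. {\bf 6} (2019) 074.

\bibitem{rekas} J. R\k{e}kas, M. Mierzejewski, Z. Lenar\v{c}i\v{c} and
P. Prelov\v{s}ek, arXiv:2603.19743.

\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B {\bf 41} (1990) 2326.

\bibitem{klich} I. Klich, in {\it Quantum Noise in Mesoscopic Physics},
edited by Yu. V. Nazarov (Kluwer, Dordrecht) 2003.

\bibitem{evans} D. E. Evans, Commun. Math. Phys. {\bf 54} (1977) 293.

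\bibitem{kipnis} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys.
{\bf 104} (1986) 1.

\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. {\bf 58} (1963) 13.

\bibitem{karevski} D. Karevski and T. Platini, Phys. Rev. Lett. {\bf 102}
(2009) 207207.

\bibitem{darlington} S. Darlington, J. Math. Phys. (MIT) {\bf 18} (1939)
257.

\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th edition
(AMS, Providence) 1975.

\bibitem{yoshimura} M. Medenjak and T. Yoshimura, SciPost Phys. {\bf 9}
(2020) 075.

\bibitem{kolomeisky} A. B. Kolomeisky, G. M. Sch\"utz, E. B. Kolomeisky
and J. P. Straley, J. Phys. A {\bf 31} (1998) 6911.

\bibitem{poulin} D. Poulin, Phys. Rev. Lett. {\bf 104} (2010) 190401.

\end{thebibliography}

\end{document}
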